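\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title[Optimal spectral enclosures for complex $\ell^p$-potentials]
{Optimal spectral enclosures for discrete Schr\"odinger operators with complex $\ell^{p}$-potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$, we determine the set of all eigenvalues of one-dimensional discrete Schr\"odinger operators whose complex potentials lie in a given ball of $\ell^{p}$. This extends the optimal $\ell^{1}$-bound of Ibrogimov and \v{S}tampach and strictly improves both of their $\ell^{p}$-bounds. The set is a Jordan domain given by a variational formula. We compute its asymptotics at weak and at strong coupling and derive explicit enclosures with sharp constants. The weak coupling constant depends on arithmetic properties of the energy. As a consequence, the optimal enclosure has no closed form when $p/(p-1)$ is not an integer.
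\end{abstract}
\maketitle

%=============================================================%
\section{Introduction and main results}
%=============================================================%

The eigenvalues of a Schr\"odinger operator on the line with an integrable complex potential obey the sharp bound of Abramov, Aslanyan and Davies~\cite{AAD}. For more slowly decaying potentials, enclosures were found by Davies and Nath~\cite{DN} and by Frank~\cite{Frank}; sharpness up to constant factors is discussed in~\cite{BC}.

The discrete counterparts of these bounds are due to Ibrogimov and \v{S}tampach~\cite{IS}. Later work deals with discrete Dirac operators~\cite{CIKS}, optimal $\ell^1$-enclosures on the half-line~\cite{KLS}, sums of eigenvalues~\cite{BS,BP}, and higher dimensions~\cite{Chen}. To our knowledge, the optimal enclosure has not been identified for any $1<p<\infty$. We identify it here for all such~$p$.

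Let $\{e_n\}_{n\in\ZZ}$ be the standard basis of $\ell^2(\ZZ)$. For a bounded complex sequence $v$, put
\[
 H_0e_n:=e_{n-1}+e_{n+1},\qquad Ve_n:=v_ne_n,\qquad H_V:=H_0+V.
\]
Points outside $\sigma(H_0)=[-2,2]$ are always written as
\[
 \la=k+k^{-1},\qquad k=e^{-\eps+\ii\theta},\qquad \eps>0,\quad\theta\in\RR,
\]
so that $|\la^2-4|=|k-k^{-1}|^2=4(\sinh^2\eps+\sin^2\theta)$. Unless stated otherwise,
\[
 1<p<\infty,\qquad q:=\frac{p}{p-1},\qquad s:=\frac{2p}{p+1}.
\]
Note that $1<s<2$, that $(2-s)p=s$, and that the exponent dual to $s$ is $2q$.

It is proved in~\cite{IS} that every $\la\in\sigma(H_V)\setminus[-2,2]$ satisfies
\begin{align}
 |k-k^{-1}|&\leq\|v\|_1,\label{IS1}\\
 |k-k^{-1}|\bigg(\frac{1-|k|^q}{1+|k|^q}\bigg)^{1/q}&\leq\|v\|_p,\label{IS2}\\
 |\la^2-4|\dist(\la,[-2,2])^{2p-2}&\leq\|v\|_p^{2p},\label{IS3}
\end{align}
and that~\eqref{IS1} is optimal. To state the optimal replacement of~\eqref{IS2} and~\eqref{IS3}, we define
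\[
 B_k(f,h):=\sum_{m,n\in\ZZ}k^{|m-n|}f_mh_n,\qquad
 N_p(k):=\sup_{\|f\|_s=1}|B_k(f,f)|.
\]
The form $B_k$ is bilinear: it contains no complex conjugation. For $Q>0$, let
\[
 \Sigma_p(Q):=[-2,2]\cup\big\{k+k^{-1}\;\big|\;0<|k|<1,\ |k-k^{-1}|\leq Q\,N_p(k)\big\}.
\]

\begin{Theorem}\label{thm:opt}
Let $1<p<\infty$ and $Q>0$. Then
\begin{equation}\label{eq:opt}
 \bigcup_{\|v\|_p\leq Q}\sigma(H_V)=\bigcup_{\|v\|_p\leq Q}\sigma_{\rm p}(H_V)=\Sigma_p(Q).
\end{equation}
Moreover, there is a continuous $2\pi$-periodic function $\eps_Q>0$ such that
\[
 \Sigma_p(Q)=\big\{k+k^{-1}\;\big|\;k=e^{-\eps+\ii\theta},\ \theta\in\RR,\ 0\leq\eps\leq\eps_Q(\theta)\big\}.
\]
Thus $\Sigma_p(Q)$ is a closed Jordan domain. Each of its boundary points is an eigenvalue of some $H_V$ with $\|v\|_p=Q$.
\end{Theorem}

For all $p$ and $Q$, the set $\Sigma_p(Q)$ lies in the interior of both enclosures~\eqref{IS2} and~\eqref{IS3}; see Proposition~\ref{prop:strict}. The two endpoint cases were known. For $p=1$ one has $N_1=1$, which gives~\eqref{IS1}. For $p=\infty$, constant potentials show that the bound $\dist(\la,[-2,2])\leq\|v\|_\infty$ is optimal.

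The remaining results turn Theorem~\ref{thm:opt} into explicit statements. The first one has the same shape as~\eqref{IS2}.

\begin{Theorem}\label{thm:closed}
Let $v\in\ell^p(\ZZ)$. Every $\la\in\sigma(H_V)\setminus[-2,2]$ satisfies
\begin{equation}\label{eq:closed}
 |k-k^{-1}|\bigg(c_p\,\frac{1-|k|^{2q}}{1+|k|^{2q}}\bigg)^{1/q}\leq\|v\|_p,
 \qquad c_p:=\frac12\bigg(\frac{\sqrt\pi\,\Gamma(p+1)}{2\,\Gamma(p+\frac12)}\bigg)^{q-1}.
\end{equation}
The constant $c_p$ cannot be replaced by a larger one.
\end{Theorem}

The bound~\eqref{eq:closed} is saturated near $\pm2$. Near the interior of $[-2,2]$, one also has to exploit the oscillation of $k^{|m-n|}$. For $L\in\NN$ and for positive functions $M$, put
\begin{gather*}
 M_{L,\theta}(t):=\max_{\phi\in\RR}\bigg(\frac1L\sum_{j=1}^L\big(\cosh t+\cos(\phi+2j\theta)\big)^q\bigg)^{1/q},\\
 \gamma[M]:=q\bigg(\frac p2\int_\RR\frac{\mathrm{d}t}{M(t)^{p}}\bigg)^{q-1}.
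\end{gather*}

\begin{Theorem}\label{thm:osc}
For $0<|k|<1$, one has
\begin{equation}\label{eq:osc}
 N_p(k)\leq U_p(k):=\inf_{L\in\NN}\Big(\big(\gamma[M_{L,\theta}]\,\eps\big)^{-1/q}+L^{1/q}\Big).
\end{equation}
Hence every $\la\in\sigma(H_V)\setminus[-2,2]$ satisfies $|k-k^{-1}|\leq U_p(k)\|v\|_p$.
\end{Theorem}

This enclosure is asymptotically optimal at every point of $[-2,2]$. To describe the limit, we introduce a probability measure $\nu_\theta$ on $\RR/2\pi\ZZ$. If $\theta/\pi$ is irrational, $\nu_\theta$ is the normalized Lebesgue measure. If $\theta/\pi$ is rational with reduced denominator $d$, then $\nu_\theta$ is the uniform measure on the points
\[
 \phi_d+\frac{2\pi j}{d},\quad j=1,\dots,d,\qquad\text{where}\quad
 \phi_d:=\begin{cases}0&\text{if }\binom qd\geq0,\\ \pi/d&\text{if }\binom qd<0.\end{cases}
\]
We set
\[
 M_\theta(t):=\bigg(\int(\cosh t+\cos\alpha)^q\dd\nu_\theta(\alpha)\bigg)^{1/q},\qquad
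 \gamma_p(\theta):=\gamma[M_\theta].
\]

\begin{Theorem}\label{thm:asy}
For every $\theta\in\RR$,
\begin{equation}\label{eq:weak}
 \lim_{\eps\to0}\eps\,N_p(e^{-\eps+\ii\theta})^q=\lim_{\eps\to0}\eps\,U_p(e^{-\eps+\ii\theta})^q=\frac1{\gamma_p(\theta)}.
\end{equation}
Consequently, as $Q\to0$,
\begin{equation}\label{eq:width}
 \eps_Q(\theta)\sim\frac{Q^q}{\gamma_p(\theta)|2\sin\theta|^q}\quad(\theta\notin\pi\ZZ),\qquad
 \eps_Q(\theta)^{q+1}\sim\frac{Q^q}{2^qq\,c_p}\quad(\theta\in\pi\ZZ).
\end{equation}
In the opposite regime, which governs the boundary of $\Sigma_p(Q)$ as $Q\to\infty$,
\begin{equation}\label{eq:strong}
 N_p(k)=1+\Big(\frac2q+o(1)\Big)|k|^{2q},\qquad k\to0.
\end{equation}
\end{Theorem}

For example, let $p=2$ and $\theta\notin\frac\pi2\ZZ$. Then $\gamma_2(\theta)=\frac4{\sqrt3}\log(2+\sqrt3)\approx3.04$, whereas~\eqref{IS2} and~\eqref{IS3} both correspond to the constant~$1$.

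One would like to have a formula for $\Sigma_p(Q)$ as simple as~\eqref{IS1}. In general there is none. We say that a subset of $\RR^n$ has a \emph{closed form} if it is definable in the structure $\RR_{\rm an,exp}$. This means that it is described by finitely many equations and inequalities built from real constants, arithmetic operations, the real exponential function, and real analytic functions restricted to compact boxes, with logical connectives and quantifiers over real variables allowed. Logarithms, real powers, distances and implicit equations are therefore admitted. Each of~\eqref{IS1}--\eqref{IS3} is of this type.

\begin{Corollary}\label{cor:noform}
If $q\notin\NN$, and in particular if $p>2$, the set $\{(Q,\la)\mid Q>0,\ \la\in\Sigma_p(Q)\}\subset\RR^3$ has no closed form.
\end{Corollary}

For the exceptional exponents $p=2,\frac32,\frac43,\dots$, we do not know whether a closed form exists. Theorems~\ref{thm:opt}--\ref{thm:asy} hold for them as well.

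As in~\cite{IS}, we start from the Birman--Schwinger principle. Theorem~\ref{thm:opt} rests on the fact that the free resolvent is complex symmetric, so that the norm of the Birman--Schwinger operator can be turned into an eigenvalue by a choice of the phases of~$v$. For matrices, this mechanism is known from Takagi's factorization and from robust control; see~\cite{GP,YK}. Theorem~\ref{thm:closed} is deduced from the inequality of Sz.-Nagy~\cite{Nagy}, which is dual to Keller's bound~\cite{Keller}. For Theorems~\ref{thm:osc} and~\ref{thm:asy}, we average over the fast oscillation and solve the resulting continuous problem exactly by means of a Riccati equation. Related ideas in self-adjoint problems are the Riccati approach of~\cite{BL} and the explicit solution of a nonlinear Dirac system in~\cite{DGPV}. A dependence of sharp constants on the denominator of $\theta/\pi$ was found earlier for embedded eigenvalues of real Coulomb-type potentials~\cite{Liu,CLL}.

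Section~\ref{sec:BS} treats the Birman--Schwinger operator. Section~\ref{sec:proofs} proves the enclosures of Theorems~\ref{thm:opt}--\ref{thm:osc}. Section~\ref{sec:optimality} proves Theorem~\ref{thm:asy}, the sharpness of $c_p$, and Corollary~\ref{cor:noform}. Section~\ref{sec:comp} compares our results with~\eqref{IS2} and~\eqref{IS3}.

%=============================================================%
\section{The Birman--Schwinger principle}\label{sec:BS}
%=============================================================%

Let $G_k$ denote the convolution with $g_n:=k^{|n|}$. Then
\begin{equation}\label{eq:res}
 (H_0-\la)^{-1}=(k-k^{-1})^{-1}G_k.
\end{equation}
Put $K(\la):=|V|^{1/2}(H_0-\la)^{-1}|V|^{1/2}\sgn V$. We use the Birman--Schwinger principle in the form given in~\cite[Sec.~2]{IS}:
\begin{equation}\label{eq:BS}
 \la\in\sigma(H_V)\setminus[-2,2]\quad\Longrightarrow\quad\|K(\la)\|\geq1.
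\end{equation}
The choice $f=e_0$ shows that $N_p(k)\geq1$. In the other direction,
\begin{equation}\label{eq:crude}
 |B_k(f,f)|\leq\|g\|_1\|f\|_2^2\leq\|g\|_1\|f\|_\infty^{2-s}\leq\|g\|_1\qquad\text{if }\|f\|_s=1.
\end{equation}
The same estimate for the difference of two kernels shows that $N_p$ is continuous.

\begin{Lemma}\label{lem:pol}
For $v\in\ell^p(\ZZ)$, one has $\|K(\la)\|\leq N_p(k)\|v\|_p/|k-k^{-1}|$. Moreover, $N_p(\varrho k)\leq N_p(k)$ for $0<\varrho<1$.
\end{Lemma}

\begin{proof}
Let $0\leq w\in\ell^p(\ZZ)$ and $\beta(x,y):=B_k(w^{1/2}x,w^{1/2}y)$. H\"older's inequality gives $\|w^{1/2}x\|_s^2\leq\|w\|_p\|x\|_2^2$, and so $|\beta(x,x)|\leq N_p(k)\|w\|_p\|x\|_2^2$. Since $\beta$ is symmetric, $4\beta(x,y)=\beta(x+y,x+y)-\beta(x-y,x-y)$. By the parallelogram law,
\begin{equation}\label{eq:pol}
 |\beta(x,y)|\leq N_p(k)\|w\|_p\qquad\text{if }\|x\|_2=\|y\|_2=1.
\end{equation}
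With $w=|v|$ and~\eqref{eq:res}, this is the first claim.

Let $\|f\|_s=1$ and $f^\xi_n:=e^{\ii n\xi}f_n$. For $w=|f|^{2-s}$ we have $\|w\|_p=1$, and each $f^\xi$ is of the form $w^{1/2}x$ with $\|x\|_2=1$. Thus $|B_k(f^\xi,f^{-\xi})|\leq N_p(k)$ by~\eqref{eq:pol}. The Poisson kernel defines a probability measure $\mu$ with $\int e^{\ii j\xi}\dd\mu(\xi)=\varrho^{|j|}$. Hence $B_{\varrho k}(f,f)=\int B_k(f^\xi,f^{-\xi})\dd\mu(\xi)$, and the second claim follows.
\end{proof}

\begin{Lemma}\label{lem:max}
The supremum defining $N_p(k)$ is attained.
\end{Lemma}

\begin{proof}
We use the standard argument of Brezis and Lieb~\cite{BrL}. Let $f^{(j)}$ be a normalized maximizing sequence. By~\eqref{eq:crude}, $\liminf_j\|f^{(j)}\|_\infty>0$. After translating and passing to a subsequence, we may assume that $f^{(j)}\to f\neq0$ pointwise. Put $h^{(j)}:=f^{(j)}-f$ and $\tau:=\|f\|_s^s\in(0,1]$. Then $\|h^{(j)}\|_s^s\to1-\tau$. Also $B_k(f,h^{(j)})\to0$, because $h^{(j)}\to0$ weakly in $\ell^2(\ZZ)$. Therefore
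\[
 N_p(k)\leq|B_k(f,f)|+N_p(k)(1-\tau)^{2/s}\leq N_p(k)\big(\tau^{2/s}+(1-\tau)^{2/s}\big).
\]
As $2/s>1$, this forces $\tau=1$ and $|B_k(f,f)|=N_p(k)$.
\end{proof}

%=============================================================%
\section{Proofs}\label{sec:proofs}
%=============================================================%

\subsection{Proof of Theorem~\ref{thm:opt}}
By~\eqref{eq:BS} and Lemma~\ref{lem:pol}, $\sigma(H_V)\subset\Sigma_p(Q)$ whenever $\|v\|_p\leq Q$. To obtain~\eqref{eq:opt}, we realize each $\la\in\Sigma_p(Q)$ as an eigenvalue.

\smallskip\noindent
\textbf{Case} $\la\notin[-2,2]$. Write $N=N_p(k)$. Take a normalized maximizer $f$ and multiply it by a unimodular constant so that $B_k(f,f)=N$. The function
\[
 \CC\ni z\mapsto N\|f+ze_n\|_s^2-\Re B_k(f+ze_n,f+ze_n)
\]
is non-negative, vanishes at $0$, and is real differentiable since $s>1$. Its derivative at $0$ therefore vanishes, which means that
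\[
 \psi_n:=(G_kf)_n=N|f_n|^{s-2}\overline{f_n},\qquad n\in\ZZ.
\]
Define
\[
 v_n:=\frac{k^{-1}-k}{N}\,\frac{f_n^2}{|f_n|^{s}}.
\]
In both formulas the right-hand side is read as $0$ if $f_n=0$. By~\eqref{eq:res}, $V\psi=(k^{-1}-k)f=(\la-H_0)\psi$. Since $0\neq\psi\in\ell^2(\ZZ)$, we get $\la\in\sigma_{\rm p}(H_V)$. Finally, $(2-s)p=s$ gives
\begin{equation}\label{eq:norm}
 \|v\|_p=\frac{|k-k^{-1}|}{N_p(k)}\leq Q.
\end{equation}

\smallskip\noindent
\textbf{Case} $\la=2\cos\theta\in[-2,2]$. For $R\geq2$, put $\psi_n:=e^{\ii n\theta}/(R+|n|)$ and $v_n:=\la-(\psi_{n+1}+\psi_{n-1})/\psi_n$. Then $\psi\in\ell^2(\ZZ)$, $H_V\psi=\la\psi$, and $|v_n|\leq2/(R+|n|-1)$. As $p>1$, we have $\|v\|_p\leq Q$ for large $R$.

\smallskip
It remains to describe the shape of $\Sigma_p(Q)$. The function $F(\eps,\theta):=|k-k^{-1}|/N_p(k)$ is positive and continuous. It is strictly increasing in $\eps$ by Lemma~\ref{lem:pol}. It tends to $\infty$ as $\eps\to\infty$ by~\eqref{eq:crude}. It tends to $0$ as $\eps\to0$ by~\eqref{eq:lower} below, whose proof does not use Theorem~\ref{thm:opt}. Hence $F(\eps,\theta)=Q$ has a unique solution $\eps_Q(\theta)$, which depends continuously on $\theta$, and $F\leq Q$ if and only if $\eps\leq\eps_Q(\theta)$. On the boundary curve $\eps=\eps_Q(\theta)$, equality holds in~\eqref{eq:norm}.\qed

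\subsection{Proof of the enclosure in Theorem~\ref{thm:closed}}
Sz.-Nagy's inequality~\cite{Nagy} states that, for $0\leq\Psi\in H^1(\RR)$,
\begin{equation}\label{eq:nagy}
 E^q\geq q\,c_p\,\eps\int_\RR\Psi^{2q},\qquad\text{where}\quad E:=\frac1{2\eps}\int_\RR\big(\Psi'^2+\eps^2\Psi^2\big).
\end{equation}
We recall the proof in order to check the constant. Let $\max\Psi=1$ and $S:=\frac\eps2\int\Psi^{2q}$. Then
\[
 E-S\geq\int_\RR|\Psi'|\sqrt{\Psi^2-\Psi^{2q}}\geq\int_0^1\sqrt{1-u^{q-1}}\dd u=\frac{\sqrt\pi\,\Gamma(p)}{2\,\Gamma(p+\frac12)}=:J.
\]
Thus $E\geq S+J\geq(qS)^{1/q}(pJ)^{1/p}$, which is~\eqref{eq:nagy}.

Now let $f$ be finitely supported with $\|f\|_s=1$, and put $\Psi(x):=\sum_n|f_n|e^{-\eps|x-n|}$. Since $-\Psi''+\eps^2\Psi=2\eps\sum_n|f_n|\delta_n$, we have
\begin{equation}\label{eq:E}
 |B_k(f,f)|\leq\sum_n|f_n|\Psi(n)=E\qquad\text{and}\qquad E^{2q}\leq\sum_n\Psi(n)^{2q},
\end{equation}
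the latter by H\"older's inequality. On each interval $(n,n+1)$, we have $\Psi''=\eps^2\Psi$ and $|\Psi'|\leq\eps\Psi$. So $u:=\Psi^{2q}$ satisfies $u''\leq(2q\eps)^2u$ there. By the maximum principle, $u$ dominates the solution of $y''=(2q\eps)^2y$ with the same boundary values. Integrating that solution gives
\[
 \int_n^{n+1}u\geq\frac{\tanh(q\eps)}{2q\eps}\big(u(n)+u(n+1)\big).
\]
Summing over $n$ and using~\eqref{eq:nagy} and~\eqref{eq:E}, we obtain $E^q\geq c_p\tanh(q\eps)E^{2q}$. By density, $c_p\tanh(q\eps)N_p(k)^q\leq1$. Now~\eqref{eq:closed} follows from~\eqref{eq:opt}.\qed

\subsection{Proof of Theorem~\ref{thm:osc}}
The main step is an inequality on the real line.

\begin{Lemma}\label{lem:ric}
Let $M$ be locally Lipschitz on $\RR$ with $M(t)\geq\cosh t$. Let $a,b,\rho\geq0$ be compactly supported step functions such that
\begin{equation}\label{eq:hyp}
 a(x)e^{-t/2}+b(x)e^{t/2}\leq\rho(x)\sqrt{2M(t)},\qquad\forall x,t\in\RR.
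\end{equation}
Then, for every $\eps>0$,
\[
 2\iint_{y<x}e^{-\eps(x-y)}a(y)b(x)\dd y\dd x\leq\big(\gamma[M]\eps\big)^{-1/q}\|\rho\|_{L^s(\RR)}^2.
\]
\end{Lemma}

\begin{proof}
Assume that $\|\rho\|_{L^s}=1$ and that $a,b,\rho$ vanish outside $[x_0,x_1]$. Fix $0<c<(\gamma[M]\eps)^{1/q}$ and put $W:=c\rho^{2-s}$. By the definition of $\gamma[M]$, there is $t_0\in\RR$ with
\begin{equation}\label{eq:room}
 \int_\RR W^p=c^p<\frac p2(q\eps)^{p-1}\int_{t_0}^\infty M^{-p}.
\end{equation}
Let $t=t(x)$ solve
\[
 t'=2WM(t)-2\eps,\qquad t(x_0)=t_0.
\]
The convex function $W\mapsto W^p$ lies above its tangent at $q\eps/M(t)$, so
\[
 W^p\geq p\Big(\frac{q\eps}{M(t)}\Big)^{p-1}\Big(W-\frac\eps{M(t)}\Big)=\frac p2(q\eps)^{p-1}M(t)^{-p}\,t'.
\]
Integrating and comparing with~\eqref{eq:room}, we see that $t$ stays bounded from above. Since also $t'\geq-2\eps$, the solution exists on all of $[x_0,x_1]$.

Put $A(x):=\int_{x_0}^xe^{-\eps(x-y)}a(y)\dd y$ and $u:=e^{-t/2}A\geq0$. Using $A'=a-\eps A$ and~\eqref{eq:hyp}, we get
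\[
 (u^2)'+2bA=2u\big(ae^{-t/2}+be^{t/2}\big)-2WM(t)u^2\leq2\rho z-Wz^2\leq\frac{\rho^s}{c},
\]
where $z:=u\sqrt{2M(t)}$. As $u(x_0)=0$, integration over $[x_0,x_1]$ yields $2\int bA\leq1/c$. It remains to let $c\to(\gamma[M]\eps)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Fix $L$ and write $M=M_{L,\theta}$. This function is locally Lipschitz by Minkowski's inequality. Averaging over $\phi$ and using Jensen's inequality gives $M(t)\geq\cosh t$.

Let $f$ be finitely supported. With sums over the $L$ integers $n\in(x-L,x]$, put
\[
 a(x):=\frac1L\sum f_ne^{-\ii n\theta},\qquad b(x):=\frac1L\sum f_ne^{\ii n\theta},\qquad\rho(x):=\Big(\frac1L\sum|f_n|^s\Big)^{1/s}.
\]
Then $\|\rho\|_{L^s}=\|f\|_s$. For suitable real $\phi_1,\phi_2$ depending on $x$,
\[
 |a(x)|e^{-t/2}+|b(x)|e^{t/2}=\frac1L\sum f_n\big(e^{-t/2-\ii n\theta+\ii\phi_1}+e^{t/2+\ii n\theta+\ii\phi_2}\big).
\]
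The squared modulus of the bracket is $2\cosh t+2\cos(2n\theta+\phi_2-\phi_1)$. H\"older's inequality with exponents $s$ and $2q$ thus shows that $|a|,|b|,\rho$ satisfy~\eqref{eq:hyp}. By Lemma~\ref{lem:ric},
\begin{equation}\label{eq:I}
 I:=2\iint_{y<x}e^{-\eps(x-y)}a(y)b(x)\dd y\dd x\quad\text{satisfies}\quad|I|\leq(\gamma[M]\eps)^{-1/q}\|f\|_s^2.
\end{equation}

Next we compare $I$ with $B_k(f,f)$. Inserting the definitions of $a$ and $b$, we find
\[
 I=2\sum_{m,n}e^{\ii(n-m)\theta}\omega_{n-m}f_mf_n,\qquad\omega_j:=\frac1{L^2}\int_0^\infty e^{-\eps z}(L-|z-j|)_+\dd z.
\]
If the integration were over all of $\RR$, then $\omega_j$ would become $\kappa e^{-\eps j}$, where
\[
 \kappa:=\frac{2(\cosh\eps L-1)}{(\eps L)^2}\geq1.
\]
Symmetrizing in $m$ and $n$, we get $B_k(f,f)=\kappa^{-1}I+\sum_{m,n}R_{|m-n|}f_mf_n$, where, for $j\geq0$,
\begin{align*}
 \kappa R_j&=e^{\ii j\theta}(\kappa e^{-\eps j}-\omega_j)-e^{-\ii j\theta}\omega_{-j}\\
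 &=\frac1{L^2}\int_0^\infty\big(e^{\ii j\theta+\eps z}-e^{-\ii j\theta-\eps z}\big)(L-j-z)_+\dd z.
\end{align*}
We bound the bracket by $2\cosh\eps z$ and use the convexity of $\cosh$ to obtain
\[
 |R_j|\leq\frac{\cosh(\eps(L-j)_+)-1}{\cosh\eps L-1}\leq\Big(1-\frac jL\Big)_+.
\]
Hence $\sum_{j\in\ZZ}|R_{|j|}|^q\leq L$. Since $2/s+1/q=2$, Young's convolution inequality gives $|B_k(f,f)|\leq|I|+L^{1/q}\|f\|_s^2$. Together with~\eqref{eq:I}, this proves~\eqref{eq:osc}. The enclosure follows from~\eqref{eq:opt}.
\end{proof}

%=============================================================%
\section{Optimality of the explicit bounds}\label{sec:optimality}
%=============================================================%

We first locate the maximizing phase in $M_{d,\theta}$ when $\theta/\pi$ has denominator $d$. Results of this kind for regular polygons go back to Stolarsky; see~\cite{Sto,NR}. We include a proof.

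\begin{Lemma}\label{lem:poly}
Let $d\in\NN$ and $c>1$. The sum $S=\sum_{j=1}^d(c+\cos(\phi+2\pi j/d))^q$ is a function of $y=\cos d\phi$. It is strictly increasing, constant, or strictly decreasing in $y$ according as $\binom qd$ is positive, zero, or negative.
\end{Lemma}

\begin{proof}
For $|y|<1$, the numbers $x_j=\cos(\phi+2\pi j/d)$ are the $d$ distinct roots of $T_d(x)=y$, where $T_d$ is the Chebyshev polynomial. Hence $\mathrm{d}x_j/\mathrm{d}y=1/T_d'(x_j)$. With $u(x):=(c+x)^q$, the mean value theorem for divided differences gives
\[
 \frac{\mathrm{d}S}{\mathrm{d}y}=2^{1-d}\sum_{j=1}^d\frac{u'(x_j)}{\prod_{i\neq j}(x_j-x_i)}=\frac{2^{1-d}u^{(d)}(\xi)}{(d-1)!}
\]
for some $\xi\in[-1,1]$. This has the sign of $\binom qd$. The values $y=\pm1$ are covered by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asy}}
\emph{Upper bound in~\eqref{eq:weak}.} If $\theta/\pi$ has reduced denominator $d$, then $M_{d,\theta}=M_\theta$ by Lemma~\ref{lem:poly} and continuity in $t$. If $\theta/\pi$ is irrational, then $M_{L,\theta}\to M_\theta$ pointwise as $L\to\infty$, because Weyl's equidistribution theorem holds uniformly in $\phi$. In this case $\gamma[M_{L,\theta}]\to\gamma_p(\theta)$ by dominated convergence. In both cases,
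\[
 \limsup_{\eps\to0}\eps\,U_p(e^{-\eps+\ii\theta})^q\leq1/\gamma_p(\theta).
\]
In view of~\eqref{eq:osc}, formula~\eqref{eq:weak} will follow from
\begin{equation}\label{eq:lower}
 \liminf_{\eps\to0}\eps\,N_p(e^{-\eps+\ii\theta})^q\geq1/\gamma_p(\theta).
\end{equation}

\smallskip\noindent
\emph{The extremal profile.} Write $\nu=\nu_\theta$, $M=M_\theta$ and $\gamma=\gamma_p(\theta)$. By the previous step, $M(t)\geq\cosh t$. For $X,Y>0$, consider the $C^1$ function
\[
 P(X,Y):=\int|Xe^{\ii\alpha}+Y|^{2q}\dd\nu(\alpha)=\big(2XY\,M(\log(X/Y))\big)^q.
\]
Define positive $C^1$ functions $X(x)$ and $Y(x)$ by
\[
 X/Y=e^t,\qquad2XY=q^{p-1}M(t)^{-p},\qquad t:=2(q-1)x.
\]
They decay exponentially as $x\to\pm\infty$, since $X^2,Y^2\leq q^{p-1}e^{|t|}(\cosh t)^{-p}$. Along this curve,
\begin{equation}\label{eq:P}
 P=q^pM(t)^{-p}=2qXY,\qquad\int_\RR P\dd x=\frac p2q^{p-1}\int_\RR M^{-p}\dd t=\gamma^{p-1}.
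\end{equation}
Put $a:=\partial_YP/(2q)$ and $b:=\partial_XP/(2q)$, evaluated along the curve. Euler's identity gives $aY+bX=P$.

We claim that $\xi:=X'+X-a$ and $\eta:=-Y'+Y-b$ vanish. The relation $(\log(X/Y))'=2q-2$ and the derivative of the identity $P=2qXY$ yield, respectively,
\[
 Y\xi+X\eta=0,\qquad(b-Y)\xi+(X-a)\eta=0.
\]
The determinant of this system is $2XY-P=-2(q-1)XY\neq0$, which proves the claim. As $X$ and $Y$ are bounded, it follows that
\[
 X(x)=\int_{-\infty}^xe^{-(x-y)}a(y)\dd y,\qquad Y(y)=\int_y^\infty e^{-(x-y)}b(x)\dd x.
\]
Therefore
\begin{equation}\label{eq:ab}
 2\iint_{y<x}e^{-(x-y)}a(y)b(x)\dd y\dd x=\int_\RR(bX+aY)=\gamma^{p-1}.
\end{equation}

\smallskip\noindent
\emph{The test sequence.} Let $\alpha_n:=\phi+2n\theta$, where $\phi=\phi_d$ in the rational case and $\phi=0$ otherwise. Set
\[
 \Psi_n:=X(\eps n)e^{\ii\alpha_n/2}+Y(\eps n)e^{-\ii\alpha_n/2},\qquad f_n:=|\Psi_n|^{2q-2}\overline{\Psi_n}.
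\]
Then $|f_n|^s=|\Psi_n|^{2q}$ and $f_ne^{\pm\ii\alpha_n/2}=F_\pm(\eps n,\alpha_n)$, where
\begin{align*}
 F_-(x,\alpha)&:=|Xe^{\ii\alpha}+Y|^{2q-2}(Xe^{-\ii\alpha}+Y),\\
 F_+(x,\alpha)&:=|Xe^{\ii\alpha}+Y|^{2q-2}(X+Ye^{\ii\alpha}).
\end{align*}
The measure $\nu$ is invariant under $\alpha\mapsto-\alpha$, so $\int F_-\dd\nu=a$ and $\int F_+\dd\nu=b$. Moreover,
\[
 B_k(f,f)=\sum_nf_n^2+2\sum_{m<n}e^{-\eps(n-m)}F_-(\eps m,\alpha_m)F_+(\eps n,\alpha_n),
\]
and the first sum is $O(1/\eps)$.

The points $\alpha_n$ equidistribute with respect to $\nu$ on long blocks of consecutive indices, uniformly in the position of the block. Hence the measures $\eps\sum_n\delta_{(\eps n,\alpha_n)}$ converge vaguely to $\mathrm{d}x\otimes\nu$ as $\eps\to0$, and so do their tensor squares to the square of the limit. Our integrands decay exponentially, uniformly in the angles, and are continuous off the null set $\{x=y\}$. Thus~\eqref{eq:ab} and~\eqref{eq:P} give
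\[
 \eps^2B_k(f,f)\to\gamma^{p-1},\qquad\eps\|f\|_s^s\to\gamma^{p-1}.
\]
Since $2/s=2-1/q=1+1/p$, we conclude that $|B_k(f,f)|/\|f\|_s^2\sim(\gamma\eps)^{-1/q}$. This proves~\eqref{eq:lower}, and hence~\eqref{eq:weak}.

\smallskip\noindent
\emph{Proof of~\eqref{eq:width}.} For $\theta\in\pi\ZZ$ we have $M_\theta(t)=\cosh t+1$. Then $\int M_\theta^{-p}=2^{1-p}\sqrt\pi\,\Gamma(p)/\Gamma(p+\frac12)$, which means that
\begin{equation}\label{eq:g0}
 \gamma_p(\theta)=q\,c_p,\qquad\theta\in\pi\ZZ.
\end{equation}
By the proof of Theorem~\ref{thm:opt}, $\eps_Q(\theta)\to0$ as $Q\to0$. It now suffices to insert~\eqref{eq:weak} into the boundary equation $2^q(\sinh^2\eps+\sin^2\theta)^{q/2}=Q^qN_p(k)^q$.

\smallskip\noindent
\emph{Proof of~\eqref{eq:strong}.} Let $r=|k|\to0$. For $f=e_0+\bar kr^{2q-2}(e_1+e_{-1})$,
\[
 B_k(f,f)=1+4r^{2q}+O(r^{4q-2}),\qquad\|f\|_s^2=(1+2r^{2q})^{2-1/q}.
\]
This gives the lower bound, since $4q-2>2q$.

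For the upper bound, note that $\|g\|_1\to1$. By~\eqref{eq:crude}, normalized maximizers satisfy $\|f\|_\infty\to1$. After translating and rescaling, a maximizer thus has the form $f=e_0+h$ with $h_0=0$ and $y:=\|h\|_s\to0$. Put $\beta:=\|g-e_0\|_{2q}$, so that $\beta^{2q}\sim2r^{2q}$. Then $|B_k(f,f)|\leq1+2\beta y+\|g\|_1y^2$ and $\|f\|_s^2\geq1+\frac2sy^s$. Consequently,
\[
 N_p(k)-1\leq|B_k(f,f)|-\|f\|_s^2\leq2\beta y-(1-o(1))\frac2sy^s\leq(1+o(1))\frac{\beta^{2q}}q.
\]
This completes the proof.\qed

\subsection{Sharpness of the constant in Theorem~\ref{thm:closed}}
Suppose that~\eqref{eq:closed} holds for all $v$ with some constant $c$ in place of $c_p$. The potentials from~\eqref{eq:norm} show that $c\tanh(q\eps)N_p(e^{-\eps})^q\leq1$ for all $\eps>0$. Letting $\eps\to0$ and using~\eqref{eq:weak} and~\eqref{eq:g0}, we get $c\leq c_p$.\qed

\subsection{Proof of Corollary~\ref{cor:noform}}
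We use the theorem of van den Dries and Miller~\cite{DM}: every subset of $\RR$ definable in $\RR_{\rm an,exp}$ is a finite union of points and intervals.

Suppose that the set in the corollary is definable. Then so is the function
\[
 N_p(k)=\frac{|k-k^{-1}|}{\min\{Q\mid k+k^{-1}\in\Sigma_p(Q)\}}.
\]
Limits can be expressed by quantifiers, so~\eqref{eq:weak} shows that $\gamma_p$ is definable on $[0,\pi]$.

Let $M_*$ be the function $M_\theta$ common to all irrational $\theta/\pi$. As $q\notin\NN$, we have $\binom qd\neq0$ for every $d$. By Lemma~\ref{lem:poly}, the maximum of $S$ over $\phi$ then exceeds its mean. This says that $M_\theta(t)>M_*(t)$ for all $t\neq0$ whenever $\theta/\pi$ is rational. Hence
\[
 \{\theta\in[0,\pi]\mid\gamma_p(\theta)<\gamma[M_*]\}=\pi\mathbb{Q}\cap[0,\pi].
\]
This set is definable and countably infinite, a contradiction.\qed

%=============================================================%
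\section{Comparison of the spectral enclosures}\label{sec:comp}
%=============================================================%

Put $D:=|k-k^{-1}|/\dist(\la,[-2,2])$. The bounds~\eqref{IS2} and~\eqref{IS3} read $|k-k^{-1}|\leq\|g\|_q\|v\|_p$ and $|k-k^{-1}|\leq D^{1/q}\|v\|_p$. The next statement shows that neither is attained at any $\la\notin[-2,2]$.

\begin{Proposition}\label{prop:strict}
For $1<p<\infty$ and $0<|k|<1$, one has $N_p(k)<\min\{\|g\|_q,D^{1/q}\}$.
\end{Proposition}

\begin{proof}
Let $f$ be a normalized maximizer. We apply H\"older's inequality on $\ZZ^2$, with exponents $p,2q,2q$, to
\[
 |f_mg_{m-n}f_n|=\big(|f_m|^s|f_n|^s\big)^{\frac1p}\big(|f_m|^s|g_{m-n}|^q\big)^{\frac1{2q}}\big(|f_n|^s|g_{m-n}|^q\big)^{\frac1{2q}}.
\]
This gives $N_p(k)\leq\|g\|_q$. Equality would force $|f_m|=|f_n|$ for all $m,n$, which is impossible.

The Fourier series of $g$ is $\hat g(\xi)=(k^{-1}-k)/(\la-2\cos\xi)$. It has mean $1$, and $\max|\hat g|=D$. Since $[-2,2]$ is convex, there is a unimodular $\zeta$ such that
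\[
 \Re\frac{\zeta}{\la-x}\geq\frac{\dist(\la,[-2,2])}{|\la-x|^2},\qquad x\in[-2,2].
\]
Putting $x=2\cos\xi$ and averaging over $\xi$, we get $\|g\|_2^2\leq D$. If $p\leq2$, then $\|g\|_q^q\leq\|g\|_2^2\leq D$, and we are done.

If $p>2$, we use the standard Fourier bound $N_p(k)\leq\|\hat g\|_{L^p}$, with respect to the normalized measure; cf.~\cite{DHK}. It follows from $B_k(f,f)=\int\hat g(\xi)\hat f(\xi)\hat f(-\xi)\frac{\mathrm{d}\xi}{2\pi}$ and the Hausdorff--Young inequality $\|\hat f\|_{L^{2q}}\leq\|f\|_s$. As $|\hat g|$ is continuous, positive and not constant, $\|\hat g\|_{L^p}^p<D^{p-2}\|g\|_2^2\leq D^{p-1}$.
\end{proof}

The gain persists in the weak coupling limit. For $\theta\notin\pi\ZZ$, the boundaries of~\eqref{IS2} and~\eqref{IS3} obey the first formula in~\eqref{eq:width} with $\gamma_p(\theta)$ replaced by $q/2$ and by $1$, respectively. On the other hand,
\[
 \gamma_p(\theta)>\max\{q/2,1\},\qquad\theta\notin\pi\ZZ.
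\]
Indeed, $c_p>1/2$ because $\Gamma(p+1)/\Gamma(p+\frac12)$ is strictly increasing. So $M_\theta\leq\cosh t+1$ gives $\gamma_p(\theta)\geq qc_p>q/2$, which settles the case $p\leq2$. For $p>2$, the identity $\int\cos\alpha\dd\nu_\theta=0$ yields $M_\theta^q\leq(2\cosh t)^{q-1}\cosh t$. Hence $\int M_\theta^{-p}\geq\frac12\int\cosh^{-p}>1/p$, and $\gamma_p(\theta)^{p-1}>q^{p-1}/2>1$.

For $p=2$, the integrals are elementary:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 \theta&M_\theta(t)^2&\gamma_2(\theta)\\\hline
 \theta\in\pi\ZZ&(\cosh t+1)^2&4/3\\
 \theta\in\frac\pi2+\pi\ZZ&\cosh^2t+1&2\sqrt2\log(1+\sqrt2)\approx2.49\\
 \text{otherwise}&\cosh^2t+\frac12&\frac4{\sqrt3}\log(2+\sqrt3)\approx3.04
\end{array}
\]
Thus, for small $\ell^2$-potentials, the optimal enclosure is about three times thinner than the earlier ones along $(-2,2)$, apart from a spike at $\la=0$.

\begin{Remark}
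At any coupling, $N_p(k)$ can be approximated by finite-dimensional problems. Let $N_p^{(L)}(k)$ be the maximum of $|B_k(f,f)|$ over normalized $f$ supported in $\{1,\dots,L\}$. Then
\[
 0\leq N_p(k)-N_p^{(L)}(k)\leq\frac{2|k|}{L(1-|k|)^2}.
\]
To see this, split a normalized $f$ into its restrictions $f^{(i)}$ to consecutive blocks of length $L$. Since $s<2$, we have $|\sum_iB_k(f^{(i)},f^{(i)})|\leq N_p^{(L)}(k)$. Averaging over the $L$ such partitions produces the kernel $k^{|j|}(1-|j|/L)_+$, whose $\ell^1$-distance from $g$ is at most $L^{-1}\sum_j|j||k|^{|j|}$.
\end{Remark}

\end{document}
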